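# Ring exchange and u2d2 ordering at positive temperature in the classical model of bcc ³He

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the classical multiple spin exchange model of bcc ³He has the u2d2 symmetry in a thermodynamic phase at positive temperature. The proof covers an explicit region of two-, three- and planar four-spin exchange frequencies, which contains the path-integral values. At low temperature there are six equilibrium states, distinguished by the modulation axis and by the pairing of the (100) planes. Every periodic equilibrium state has long-range order of this kind. Both results survive the addition of any further exchange cycles of finite range and small amplitude. No spin pattern is assumed, and no mean-field or spin-wave approximation is made. The main step is an entropy inequality that compares the free energies of differently oriented domains in the presence of gapless spin waves.

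## I. Introduction

Near 1 mK the nuclear spins of bcc ³He form ferromagnetic (100) planes, stacked in the sequence up-up-down-down (u2d2) [1,2]. This state selects a cube axis and groups the planes in pairs. A theory of the ordered phase has to show that these two choices are made spontaneously and survive thermal fluctuations.

The standard description is the multiple spin exchange (MSE) model [3,4], whose frequencies have been computed by path integrals [5,6]. Roger, Hetherington and Delrieu obtained the u2d2 state from it in mean-field theory [4]. Spin-wave [7] and small-cluster [8] calculations followed.

Gov and Polturak [9] objected that the symmetry then rests on a competition among many parameters, and proposed a hyperfine mechanism instead. They select u2d2 by comparing the dipolar energies of patterns that obey a resonance condition. They use the same condition to discard an unstable mode, and treat positive temperatures with independent spin waves. To our knowledge, neither model has been proved to have a u2d2 phase at any $T>0$.

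The difficulty is that a wall between domains with different axes cannot be removed by flipping spins. Pirogov–Sinai theory [10–12] compares such domains through cluster expansions, which are unavailable when the spin waves are gapless. Discrete order accompanying a continuous spin symmetry [13] has been proved in other models by reflection positivity [14,15]. We know of no such positivity for planar four-spin exchange on the bcc lattice.

We show here that the u2d2 symmetry follows from exchange alone, at positive temperature and throughout an open region of parameters. Our spins are classical unit vectors, and we do not use the hyperfine mechanism.

Section II defines the model and states the results. Section III writes the energy as a sum of non-negative local terms. Section IV estimates the cost of a boundary, and Section V compares the free energies of rotated domains. Section VI constructs the six states, and Section VII excludes phases without this order.

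## II. The exchange model and its ordered states

We take the sites to be the points $x\in\mathbb Z^3$ whose three coordinates have equal parity. Distances are measured in the maximum norm, so nearest neighbors are at distance 1. The ball of radius $r$ about $x$ is $B(x,r)$. The exchange Hamiltonian is

$$
\hat H=J_1\sum_{nn}\Pi_{ij}+J_2\sum_{nnn}\Pi_{ij}-J_t\sum_{\rm tri}(\Pi_{ijk}+\Pi_{ijk}^{-1})+K\sum_{\rm rh}(\Pi_{ijkl}+\Pi_{ijkl}^{-1}),\tag{1}
$$

where $\Pi$ permutes spins cyclically and $K>0$. The triangles have two first-neighbor sides and one second-neighbor side. The four-cycles are the planar rhombi of first-neighbor bonds.

The classical energy $H(\mathbf s)$ is the expectation of (1) in the product state with unit polarization vectors $\mathbf s_x$. It is given by

$$
\begin{aligned}
\langle\Pi_{12}\rangle&=\tfrac12(1+\mathbf s_1\!\cdot\!\mathbf s_2),\qquad
\langle\Pi_{123}+\Pi_{123}^{-1}\rangle=\tfrac12\Big(1+\sum_{i<j}\mathbf s_i\!\cdot\!\mathbf s_j\Big),\\
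\langle\Pi_{1234}+\Pi_{1234}^{-1}\rangle&=\tfrac14\Big[1+\sum_{i<j}\mathbf s_i\!\cdot\!\mathbf s_j+(\mathbf s_1\!\cdot\!\mathbf s_2)(\mathbf s_3\!\cdot\!\mathbf s_4)+(\mathbf s_1\!\cdot\!\mathbf s_4)(\mathbf s_2\!\cdot\!\mathbf s_3)-(\mathbf s_1\!\cdot\!\mathbf s_3)(\mathbf s_2\!\cdot\!\mathbf s_4)\Big].
\end{aligned}\tag{2}
$$

Energies and $T=1/\beta$ are measured in units of $K/4$. Configurations have weight $e^{-\beta H}$ relative to the normalized uniform measure on each sphere. An equilibrium state is an infinite-volume Gibbs state [16]. We call it *periodic* if it is invariant under translations by $4\mathbb Z^3$. Limits of periodic boundary conditions have this property.

The energy depends on two ratios,

$$
\alpha=1-\frac{6J_t-J_1}{3K},\qquad \kappa=2-\frac{2(4J_t-J_2)}{3K},
$$

and we assume

$$
0<\kappa<\tfrac23,\qquad 2\alpha^2<\kappa(1-\kappa).\tag{3}
$$

The frequencies of Ceperley and Jacucci near melting [5] are $J_1\simeq0.46$, $J_t\simeq0.19$ and $K\simeq0.27$ mK. With $J_2=0$ they give $\alpha\simeq0.16$ and $\kappa\simeq0.12$. They satisfy (3) for every $J_2$ between 0 and 0.2 mK.

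A u2d2 pattern is labeled by $q=(i,p)$, with axis $i=1,2,3$ and pairing $p=0,1$. Let $\epsilon^q_x=1$ if $x_i-p\equiv0$ or $1\pmod 4$, and $\epsilon_x^q=-1$ otherwise. The u2d2 configurations are $\mathbf s_x=\epsilon^q_x\mathbf d$, with $\mathbf d$ any unit vector. The order parameter

$$
\mathbf l(x)=\frac{(-1)^{x_1}}8\sum_{\boldsymbol\delta\in\{\pm1\}^3}\boldsymbol\delta\;(\mathbf s_x\cdot\mathbf s_{x+\boldsymbol\delta})
$$

takes the constant value $\mathbf l_q=(-1)^p\hat{\mathbf e}_i$ in pattern $q$.

**Main result.** *Under (3) there are $T_0>0$ and $C_0$ such that the following hold for $0<T<T_0$.*

**(A)** *For each of the six patterns there is a periodic equilibrium state in which, for all $x,y$,*

$$
\big|\langle\mathbf s_x\cdot\mathbf s_y\rangle_q-\epsilon^q_x\epsilon^q_y\big|\le C_0|x-y|^2\,T\ln(1/T).\tag{4}
$$

*In particular $\langle\mathbf l(x)\rangle_q=\mathbf l_q+O(T\ln(1/T))$, so the six states are distinct.*

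**(B)** *In every periodic equilibrium state, at arbitrarily large separations,*

$$
\langle\mathbf l(x)\cdot\mathbf l(y)\rangle\ge1-C_0T\ln(1/T).\tag{5}
$$

**(C)** *Both statements remain true if finitely many further kinds of exchange cycle are added to (1), with the symmetry of the lattice and sufficiently small frequencies.*

At high temperature the equilibrium state is unique by Dobrushin's criterion [16], and symmetry gives $\langle\mathbf l\rangle=0$. The model therefore has a phase transition.

## III. Local energy and the u2d2 symmetry

We first need non-negative local energies that vanish on the u2d2 configurations, an "m-potential" in the sense of Ref. [17].

Each second-neighbor pair $\mathbf s,\mathbf s'$ is the axis of an octahedron. Its other vertices $\mathbf t_1,\dots,\mathbf t_4$ form a square of second-neighbor bonds. The octahedron contains two rhombi $(\mathbf s,\mathbf t,\mathbf s',\mathbf t')$, with $(\mathbf t,\mathbf t')=(\mathbf t_1,\mathbf t_3)$ or $(\mathbf t_2,\mathbf t_4)$. For each rhombus put

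$$
\mathbf P=\tfrac12(\mathbf s+\mathbf s'),\quad \mathbf Q=\tfrac12(\mathbf s-\mathbf s'),\quad \mathbf U=\tfrac12(\mathbf t+\mathbf t'),\quad \mathbf D=\tfrac12(\mathbf t-\mathbf t').
$$

Then $\mathbf P\perp\mathbf Q$, $\mathbf U\perp\mathbf D$ and $P^2+Q^2=U^2+D^2=1$. Labeling the two rhombi 1 and 2, we also put $\mathbf V=\frac12(\mathbf U_1+\mathbf U_2)$ and $\mathbf W=\frac12(\mathbf U_1-\mathbf U_2)$.

A first-neighbor bond lies in six rhombi and six triangles. A second-neighbor bond lies in two rhombi and four triangles. By (2), the energy per rhombus is, up to constants,

$$
\begin{aligned}
&\alpha(\mathbf s+\mathbf s')\!\cdot\!(\mathbf t+\mathbf t')-(2-\tfrac32\kappa)\,\mathbf s\!\cdot\!\mathbf s'+(1-\mathbf s\!\cdot\!\mathbf s')\,\mathbf t\!\cdot\!\mathbf t'+(\mathbf s\!\cdot\!\mathbf t)(\mathbf s'\!\cdot\!\mathbf t')+(\mathbf s\!\cdot\!\mathbf t')(\mathbf s'\!\cdot\!\mathbf t)\\
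&\qquad=4\alpha\,\mathbf P\!\cdot\!\mathbf U+2X+2(\mathbf Q\!\cdot\!\mathbf D)^2-2D^2+(4-3\kappa)Q^2+{\rm const}.
\end{aligned}\tag{6}
$$

Here and below

$$
X=|\mathbf Q\times\mathbf U|^2+(\mathbf P\cdot\mathbf U)^2+|\mathbf P\times\mathbf D|^2,\qquad Y=P^2U^2+Q^2D^2 .
$$

We rearrange the sum of (6) using two identities. The four sides of the square have half-differences $\mathbf W\pm\frac12(\mathbf D_1\pm\mathbf D_2)$ and half-sums $\mathbf V\pm\frac12(\mathbf D_1\pm\mathbf D_2)$. Every second-neighbor bond is an axis once and a side four times, so

$$
\sum_{\rm rh}\big(2Q^2-D^2-2W^2\big)=0.\tag{7}
$$

Next, a bond $e$ is a side of the octahedron with axis $e'$ exactly when $e'$ is a side of the octahedron with axis $e$. Summing $|\mathbf P_e\times\mathbf Q_{e'}|^2$ over these pairs in the two possible orders gives

$$
\sum_{\rm rh}\big(|\mathbf Q\times\mathbf D|^2+2|\mathbf Q\times\mathbf V|^2\big)=\sum_{\rm rh}\big(|\mathbf P\times\mathbf D|^2+2|\mathbf P\times\mathbf W|^2\big).\tag{8}
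$$

Both identities are exact on a torus, and hold for all local energy differences on the infinite lattice.

By (7), the terms $-2D^2+(4-3\kappa)Q^2$ in (6) may be replaced by $-\kappa(Q^2+D^2)+(4-2\kappa)W^2$. Now

$$
1-Q^2-D^2=Y-2(\mathbf Q\cdot\mathbf D)^2-2|\mathbf Q\times\mathbf D|^2 .
$$

Eliminating the last term by (8), we obtain $H=\sum_{\rm rh}f$ up to a constant, where

$$
\begin{aligned}
f={}&4\alpha\,\mathbf P\!\cdot\!\mathbf U+2X-2\kappa|\mathbf P\times\mathbf D|^2+(2-2\kappa)(\mathbf Q\!\cdot\!\mathbf D)^2+\kappa Y\\
&+(4-2\kappa)W^2-4\kappa|\mathbf P\times\mathbf W|^2+4\kappa|\mathbf Q\times\mathbf V|^2 .
\end{aligned}\tag{9}
$$

The first term is controlled by the inequality

$$
(\mathbf P\cdot\mathbf U)^2\le XY.\tag{10}
$$

To prove it, let $\xi$ be the cosine of the angle between $\mathbf P$ and $\mathbf U$, and let $m=Q^2D^2$. The two orthogonality relations give

$$
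X\ge\xi^2(Q^2U^2+P^2U^2+P^2D^2)=\xi^2(1-m).
$$

Also $(1-m)Y=P^2U^2+m(1-m-P^2U^2)\ge P^2U^2$. Multiplying gives (10).

Put $\zeta^2=2\alpha^2/[\kappa(1-\kappa)]<1$. By (10), $4|\alpha\,\mathbf P\cdot\mathbf U|\le\zeta[(2-2\kappa)X+\kappa Y]$, and therefore

$$
f\ge(1-\zeta)\big[(2-2\kappa)X+\kappa Y\big]+(4-6\kappa)W^2\ge0.\tag{11}
$$

The bound on $\alpha^2$ in (3) is optimal up to the factor $1-\kappa$. Indeed $f=0$ on the u2d2 configurations, while two uniformly magnetized sublattices with $\mathbf s\cdot\mathbf t=-\alpha$ have $f=\kappa-2\alpha^2$.

We now find the zeros. Expanding $(\mathbf P\pm\mathbf Q)\times(\mathbf U\pm\mathbf D)$ shows that each bond of a rhombus satisfies

$$
|\mathbf s\times\mathbf t|^2\le4(X+Y).\tag{12}
$$

An octahedron of zero energy is thus collinear. Since $Y=W=0$, it has one of two forms:

- the axis is antiparallel and the square is uniform;
- the axis is parallel, $\mathbf t_1=-\mathbf t_3$ and $\mathbf t_2=-\mathbf t_4$.

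In both forms, opposite sides of the square are alike, and adjacent sides are never both antiparallel.

Suppose that all octahedra containing a site $y$ have zero energy. In the cube of eight neighbors of $y$, all edges of one direction are then alike, and at most one direction is antiparallel. If none were, all six second-neighbor bonds at $y$ would be antiparallel. This is impossible, because two perpendicular ones are adjacent sides of a square.

So exactly one direction $i(y)$ is antiparallel in the cube. By the two forms above, it is also the only antiparallel direction among the bonds at $y$. Since $y$ is a corner of the cube around each of its neighbors, $i(y)$ is the same at neighboring sites. Each sublattice therefore alternates along one common axis and is uniform across it. This is a u2d2 configuration.

Let $\phi_o$ be the sum of $f$ over the two rhombi of the octahedron $o$, and define

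$$
\Phi_x=\frac1{6|B(x,2)|}\sum_{y\in B(x,2)}\ \sum_{o\ni y}\phi_o,\qquad H=\sum_x\Phi_x .
$$

This is a polynomial in the spins of $B(x,r)$, with $r=4$. Write $\mathbf n^q_x=\epsilon^q_x\mathbf s_x$ and

$$
\Delta^q_x=\sum_{y\in B(x,2)}|\mathbf n^q_y-\mathbf n^q_x|^2 .
$$

Then, with positive constants and for every $q$,

$$
c\,\min_{q'}\Delta^{q'}_x\ \le\ \Phi_x\ \le\ C\sum_{\langle yz\rangle\subset B(x,r)}|\mathbf n^q_y-\mathbf n^q_z|^2 .\tag{13}
$$

The upper bound is Taylor's theorem at a minimum of $\Phi_x$. For the lower bound it suffices to consider small $\Phi_x$. By compactness the spins are then close to a zero of $\Phi_x$, whose signs on $B(x,2)$ are those of some pattern $q'$. On each bond of this ball $|\mathbf n^{q'}_y-\mathbf n^{q'}_z|^2\le2|\mathbf s_y\times\mathbf s_z|^2$, and (11) and (12) apply.

From here on we use only (13) and the symmetries of $\Phi_x$.

## IV. Domains and their boundary layers

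Call $x$ *$q$-good* if $\Delta^q_x<1/4$, and *bad* if it is good for no $q$. Equal or neighboring sites cannot be good for different patterns. Otherwise, as the six patterns differ on $B(x,1)$, some neighbor $y$ of $x$ would have both $|\mathbf s_y\mp\mathbf s_x|<1/2$ and $|\mathbf s_y\pm\mathbf s_x|<1$. By (13), $\Delta^q_x\le C\Phi_x$ at a $q$-good site, and $\Phi_x\ge c$ at a bad site.

We divide the lattice into blocks $Lk_i\le x_i<L(k_i+1)$, where $L=w^2$ with $w$ even. We introduce two energies,

$$
E=L^{7/4},\qquad\theta=L^{13/8}.
$$

We shall take $L$ large first and $\beta$ large afterwards. The constants $C,c$ depend on neither.

Two blocks *touch* if their cubes share at least a corner, and connectivity of blocks is meant in this sense. For a set $A$ of blocks, $|A|$ is their number and $\partial A$ consists of those that touch a block outside $A$. We put $A^\circ=A\setminus\partial A$.

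A block is *hot* if its energy $\sum\Phi_x$ is at least $E$. It is *regular* if neither it nor a touching block is hot.

The cube of 27 blocks around a regular block contains at most $CE$ bad sites. Within this cube, the set of $q$-good sites thus has at most $CE$ boundary bonds. In a cubic grid, a set containing $n$ sites, and at most half of all sites, has at least $n^{2/3}$ boundary edges [18]. We apply this to the even sublattice. Adjacent even sites have a common neighbor in the cube, and every odd site has an even neighbor there.

It follows that the $q$-good set or its complement has at most $CE^{3/2}\ll L^3$ sites. For exactly one $q$ it is the complement, and we call this $q$ the *type* of the block. Touching regular blocks have the same type.

Fix a direction $\mathbf d_0$ and let $\mathbf g^q_x=\epsilon^q_x\mathbf d_0$. For a finite set $A$ of sites, $Z_q(A)$ and $\mu^q_A$ denote the partition function and Gibbs measure with $\mathbf s=\mathbf g^q$ outside $A$. The function $Z_q$ is multiplicative over sets more than $2r$ apart.

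Let $A\subset A'$, with $A'\setminus A$ containing no more sites than $m$ blocks. Then

$$
Z_q(A')\ \ge\ e^{-\beta\theta m}\int\prod_{x\in A}d\mathbf s_x\;e^{-\beta\min H}\ \ge\ e^{-\beta\theta m}Z_q(A),\tag{14}
$$

where the minimum is over the spins of $A'\setminus A$. To see this, confine each of those spins to within $1/\beta$ of its minimizing value. For large $\beta$ this loses at most a factor $\beta^{-3}$ per spin, and $L^3\ln\beta\le\beta\theta$. In the same way, a set of $N$ sites has $Z_q\ge\beta^{-3N}$.

The direction $\mathbf d$ may wander along the boundary of a domain. The following estimate, proved in the Appendix, bounds the cost of turning it back to $\mathbf d_0$.

**Boundary layer.** *Let $A$ be a set of blocks with finite $\partial A$. For any $\mathbf s$ and $q$ there is a configuration $\mathbf s'$ that equals $\mathbf s$ on $A^\circ$. It equals $\mathbf g^q$ outside $A$, within distance $L/4$ of the outside, and wherever $\mathbf s$ does. Its energy obeys*

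$$
H(\mathbf s')\le\sum_{x\in A}\Phi_x(\mathbf s)+\sum_{b\in\partial A}G_b,\qquad G_b=\frac CL\sum_{x\in b}\Big(m_x+w\Phi_x+\frac1w\Big),\tag{15}
$$

*where $m_x=0$ if $x$ is $q$-good in $\mathbf s$, and $m_x=1$ otherwise.*

We always have $G_b\le CL^{5/2}$. For a regular block of type $q$,

$$
G_b\le C\big(E^{3/2}/L+wE/L+L^2/w\big)\le C\theta .
$$

This is much smaller than the energy $E$ of a hot block.

## V. Free energy of rotated domains

Call $\mu^q_A$ *pure* if each block is regular of type $q$ with probability at least $1-1/L$. In a pure measure $\langle G_b\rangle\le C\theta$.

**Comparison inequality.** *Let $A$ and $A^*$ be finite non-empty sets of blocks, and let $\lambda=|A|/|A^*|$. If $\mu^q_{A^*}$ is pure, then*

$$
\ln Z_q(A)\ \ge\ \lambda\ln Z_q(A^*)-C\beta\theta\big(|\partial A|+\lambda|\partial A^*|\big).\tag{16}
$$

We prove this by covering $A$ with overlapping translates of $A^*$, stacked in random order. The covering is the "dead leaves" construction of Matheron [19], also known as min-hashing [20].

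Give every block translation $v$ an independent uniform random number. For $b\in A$, let $v(b)$ have the smallest number among the translations with $b-v\in A^*$. Put

$$
A_v=\{b\in A:v(b)=v\},\qquad S_v=A_v-v\subset A^* .
$$

Since $b-v(b)$ is uniform on $A^*$, every block $b^*\in A^*$ satisfies

$$
\sum_v{\rm Prob}(b^*\in S_v)=\lambda.\tag{17}
$$

For touching blocks $b,b'$, we have $v(b)=v(b')$ unless the smallest number in $(b-A^*)\cup(b'-A^*)$ falls in the symmetric difference. This has probability at most $2|\partial A^*|/|A^*|$. Denoting the average over coverings by a bar,

$$
\overline{\textstyle\sum_v|\partial A_v|}\le|\partial A|+52\lambda|\partial A^*|.\tag{18}
$$

For a set of blocks $S\subset A^*$, let $I(S)$ be the relative entropy of the marginal of $\mu^q_{A^*}$ on $S$, with respect to the uniform product measure. Let $S^-$ be the set of sites of $S$ more than $L/4$ from its complement.

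Apply (14) to $S^\circ\subset S^-$. Bound the integral from below by the Gibbs variational inequality, with the marginal of $\mu^q_{A^*}$ as trial measure, and bound $\min H$ by (15). Since $I(S^\circ)\le I(S)$ and the measure is pure,

$$
\ln Z_q(S^-)\ge-I(S)-\beta\sum_{x\in S}\langle\Phi_x\rangle-C\beta\theta|\partial S|.\tag{19}
$$

The sets $A_v^-$ are more than $2r$ apart, and the rest of $A$ lies in $\bigcup_v\partial A_v$. Hence (14) gives

$$
\ln Z_q(A)\ge\sum_v\big[\ln Z_q(S_v^-)-\beta\theta|\partial A_v|\big].
$$

We insert (19) and average over coverings. By (17), the energy terms add up to at most $\lambda\beta\langle H\rangle$. The entropy terms obey Shearer's inequality [21],

$$
\overline{\textstyle\sum_vI(S_v)}\le\lambda I(A^*).
$$

To verify it, order the sites of $A^*$ and expand each $I(S)$ by the chain rule. Conditioning a spin on all earlier sites, instead of only those in $S$, can only increase its term. Then (17) applies.

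Finally $\ln Z_q(A^*)=-I(A^*)-\beta\langle H\rangle$. Together with (18), this proves (16).

The permutations of the coordinate axes preserve the block grid. Let $A^*$ be the image of $A$ under a permutation that takes $i'$ to $i$. Then $Z_{(i,p)}(A^*)=Z_{(i',p)}(A)$. If $\mu^{(i,p)}_{A^*}$ is pure, (16) gives

$$
Z_{(i',p)}(A)\le e^{C\beta\theta|\partial A|}\,Z_{(i,p)}(A).\tag{20}
$$

The axis of a domain of any shape can thus be changed at a small surface cost.

## VI. The u2d2 phase at positive temperature

We now combine (20) with a Peierls argument and an induction on the volume, following the scheme of Refs. [10,11].

A *contour* is a connected component of the set of non-regular blocks. The infinite component of the complement of a finite contour is its *exterior*, and the other components are *enclosed* by it. For each component $\Omega$, the set $\partial\Omega$ is connected (Ref. [16], Chap. 7; Ref. [22]). Its blocks are regular, so they have a single type.

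**Path rule.** *Suppose a path of blocks meets only finite contours, and both its ends are exterior to each contour it meets. Then the two ends have the same type.*

Indeed, take the first contour met. The block before the first visit and the block after the last visit lie on the boundary of its exterior, and so have the same type. The latter block is again exterior to all the contours concerned, and we continue from it.

Let $\Lambda$ be a finite set of blocks with connected complement, and let $\mathbf s=\mathbf g^q$ outside $\Lambda$. Fix a non-empty finite set $F$ of blocks, and let $\Omega_j$ be the components of its complement. Consider the event that $F$ is a union of contours and that each $\partial\Omega_j$ has a prescribed single type $q_j$, equal to $q$ for the infinite component.

If $q_j\ne q$, then $\Omega_j$ and all blocks touching it lie in $\Lambda$. The reason is that a regular block equal to or touching a block outside $\Lambda$ has type $q$. Moreover, if $\Omega_j$ contained a block outside $\Lambda$, so would $\partial\Omega_j$, because the complement of $\Lambda$ is connected.

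The set $F$ contains at least $|F|/27$ hot blocks, and $\sum_j|\partial\Omega_j|\le26|F|$. Applying (15) to each $\Omega_j$, with pattern $q_j$, gives configurations with

$$
\sum_jH(\mathbf s'_j)\le H(\mathbf s)-(E/27-C\theta)|F| .
$$

Each $\mathbf s_j'$ agrees with $\mathbf s$ on $\Omega_j^\circ$ and with $\mathbf g^{q_j}$ outside $\Omega_j\cap\Lambda$. Integrating and using (14), we bound the probability of the event by

$$
e^{-\beta(E/27-C\theta)|F|}\ \frac{\prod_jZ_{q_j}(\Omega_j\cap\Lambda)}{Z_q(\Lambda)}.\tag{21}
$$

Put $\tau=\beta E/100$. We claim that for all such $\Lambda$, all $q$ and all blocks $b$,

$$
\mu^q_\Lambda(b\text{ is not regular of type }q)\le e^{-\tau}.\tag{22}
$$

For large $\beta$ this implies purity. The claim is trivial for empty $\Lambda$. Assume it for all smaller sets, and take $F$ to be a single contour $\Gamma$.

If $q_j=(i_j,p_j)$ differs from $q=(i,p)$, then $\Omega_j$ has connected complement and fewer blocks than $\Lambda$. The same holds for its images under permutations of the axes. By the induction hypothesis and (20),

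$$
Z_{q_j}(\Omega_j)\le e^{C\beta\theta|\partial\Omega_j|}Z_{(i,p_j)}(\Omega_j)=e^{C\beta\theta|\partial\Omega_j|}Z_q(\Omega_j+u_j),
$$

where the translation $u_j=(p-p_j)(1,1,1)$ corrects the pairing.

These shifted sets, and the sets $\Omega_j\cap\Lambda$ with $q_j=q$, lie in $\Lambda$ and are more than $2r$ apart. They leave uncovered no more sites than $|\Gamma|$ blocks contain. By (14), the fraction in (21) is therefore at most $e^{C\beta\theta|\Gamma|}$.

There are at most $6^{26|\Gamma|}$ choices of the $q_j$. Since $E/\theta=L^{1/8}$, we can fix $L$ so that $E/27-C\theta\ge E/30$. For large $\beta$, the probability that $\Gamma$ is a contour with exterior type $q$ is then at most $e^{-3\tau|\Gamma|}$.

If $b$ is not regular of type $q$, the path rule shows that some contour contains or encloses it. Take one of largest diameter. No other contour encloses it, so its exterior type is $q$, again by the path rule. At most $C^n$ connected sets of $n$ blocks contain or enclose $b$, and $\sum_{n\ge1}C^ne^{-3\tau n}\le e^{-\tau}$. This completes the induction and proves (22).

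From now on $L$ is fixed, and constants $C'$ may depend on it. Let $\Lambda$ be a cube of $M^3$ blocks and $N$ sites. From $\beta\langle H\rangle\le-\ln Z_q(\Lambda)\le3N\ln\beta$, the mean number of bad sites is at most $CNT\ln(1/T)$.

In a regular block of type $q$ without bad sites, all sites are $q$-good. With (22) and the bound $\Delta^q_x\le C\Phi_x$ at good sites, this gives

$$
\sum_{x\in\Lambda}\langle\Delta^q_x\rangle\le C'NT\ln(1/T).
$$

Average $\mu^q_\Lambda$ over the translations in $4\mathbb Z^3\cap\Lambda$, and let $M\to\infty$ along a convergent subsequence. The limit is a periodic Gibbs state with $\langle\Delta^q_x\rangle_q\le C'T\ln(1/T)$ at every site.

Finally,

$$
|\mathbf s_x\cdot\mathbf s_y-\epsilon^q_x\epsilon^q_y|=\tfrac12|\mathbf n^q_x-\mathbf n^q_y|^2 .
$$

The Cauchy–Schwarz inequality along a chain of $|x-y|$ bonds now gives (4). This proves (A).

## VII. Absence of other phases

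Let $\Lambda_M$ be a cube of $M^3$ blocks, and let $\psi=\lim M^{-3}\ln Z_q(\Lambda_M)$. This limit is independent of $q$, and $-\beta\theta\le\psi\le0$. We first show that every finite set of blocks satisfies

$$
\big|\ln Z_q(A)-\psi|A|\big|\le C\beta\theta|\partial A|.\tag{23}
$$

The lower bound is (16) with $A^*=\Lambda_M$ and $M\to\infty$.

For the upper bound, place $n$ non-touching translates of $A$ in $\Lambda_M$, on a periodic array, so that $n$ is of order $M^3$. Let $R$ be what remains after removing them and the blocks that touch them. Using (14), the lower bound for $R$, and $\psi\le0$,

$$
\ln Z_q(\Lambda_M)\ge n\ln Z_q(A)+\psi(M^3-n|A|)-C\beta\theta(n|\partial A|+M^2).
$$

Dividing by $n$ and letting $M\to\infty$ proves (23).

Define the diameter of a contour as the side, in blocks, of the smallest cube containing it. Let $F_k$ be the union of all contours of diameter at least $k$. A smaller contour cannot enclose one of these. By the path rule, each component of the complement of $F_k$ therefore has a single type on its boundary.

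We may thus use (21) in $\Lambda_M$ with $F=F_k$, and evaluate the partition functions by (23). Enlarging the fixed $L$ if necessary,

$$
\mu^q_{\Lambda_M}(F_k=F)\le\exp(-3\tau|F|+C\beta\theta M^2).
$$

All contours lie within two blocks of $\Lambda_M$, and those in $F_k$ have at least $k$ blocks each. Summing over $F$,

$$
\langle e^{\tau|F_k|}\rangle\le\exp\big[C\beta\theta M^2+(M+4)^3e^{-\tau k}\big].\tag{24}
$$

Now take any periodic equilibrium state. A change of boundary condition changes the energy by at most $C'M^2$. The marginal of this state on $\Lambda_M$ therefore has density at most $e^{C'\beta M^2}$ relative to $\mu^q_{\Lambda_M}$. By (24) and Jensen's inequality, the mean of $\tau|F_k|$ is at most $(M+4)^3e^{-\tau k}+O(M^2)$.

Whether a block belongs to $F_k$ is decided by the spins within $k+3$ blocks of it. Dividing by $M^3$ and using periodicity, we find in this state

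$$
{\rm Prob}(b\text{ lies in a contour of diameter}\ge k)\le e^{-\tau k}.\tag{25}
$$

The same reasoning, applied to $\langle e^{\beta H}\rangle=1/Z_q(\Lambda_M)\le\beta^{3N}$, gives $\langle\Phi_x\rangle\le CT\ln(1/T)$.

By (25), all contours are almost surely finite. A given block is contained in or enclosed by a contour with probability at most $\sum_{k\ge1}(2k+1)^3e^{-\tau k}\le e^{-\tau/2}$.

Take any two sites $x,y$. With probability at least $1-C'T\ln(1/T)$, their blocks are exterior to all contours and contain no bad sites. By the path rule, $x$ and $y$ are then good for the same pattern $q'$. At a $q'$-good site, $|\mathbf l(x)-\mathbf l_{q'}|\le C\Delta^{q'}_x\le C\Phi_x$. Since $\mathbf l$ is bounded, (5) follows. This proves (B).

## VIII. Conclusion

In the region (3), ring exchange among classical spins produces a low-temperature phase with the u2d2 symmetry, and every periodic equilibrium state has this order. The six states correspond to the three orientations of $\mathbf l$ observed by NMR [1], each with two pairings of the planes. The symmetry does not depend on a fine balance of exchange frequencies.

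The result has three limitations.

- We prove infinite-range order of the axis and the pairing, but not of the spin direction $\mathbf d$. Equation (4) controls $\mathbf d$ only over distances of order $[T\ln(1/T)]^{-1/2}$.
- We have not estimated $T_0$ or the frequencies allowed in (C). We therefore do not claim that the computed longer cycles [5,6] are small enough.
- The spin-1/2 problem remains open.

## Appendix

### Proof of the boundary-layer estimate

We interpolate across a thin layer, as in Luckhaus's lemma [23], and return to the sphere by the averaged projection of Ref. [24]. The index $q$ is dropped.

Put $\tilde{\mathbf n}_x=\mathbf n_x$ at $q$-good sites and $\tilde{\mathbf n}_x=\mathbf d_0$ elsewhere. On every bond,

$$
|\tilde{\mathbf n}_x-\tilde{\mathbf n}_y|^2\le C(\Phi_x+\Phi_y).\tag{26}
$$

If both sites are $q$-good, this follows from $\Delta_x\le C\Phi_x$. If exactly one is, the other is bad. If neither is, the left side vanishes.

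Let $\rho(x)$ be the distance from $x$ to the complement of $A$. Choose an integer $\rho_0\in[L/4,L/2)$, and set $\rho_1=\rho_0+w+2r$. Let $\chi_x$ be $(\rho(x)-\rho_0)/w$, truncated to $[0,1]$, and put

$$
\mathbf h_x=\chi_x\tilde{\mathbf n}_x+(1-\chi_x)\mathbf d_0 .
$$

For $|\mathbf a|\le1/2$, let $\pi_{\mathbf a}(\mathbf h)$ be the point where the ray from $\mathbf a$ through $\mathbf h$ meets the unit sphere. This map fixes unit vectors and satisfies

$$
|\pi_{\mathbf a}(\mathbf h)-\pi_{\mathbf a}(\mathbf h')|\le C\,\frac{|\mathbf h-\mathbf h'|}{|\mathbf h-\mathbf a|}.
$$

Since $|\mathbf h-\mathbf a|^{-2}$ is locally integrable in three dimensions, the average over $\mathbf a$ of the squared left side is at most $C|\mathbf h-\mathbf h'|^2$.

Define $\mathbf s'_x=\epsilon_x\pi_{\mathbf a}(\mathbf h_x)$ where $\rho\le\rho_1$, and $\mathbf s'_x=\mathbf s_x$ elsewhere. For large $L$ we have $\rho_1+2r\le L$, and $\mathbf s'$ agrees with $\mathbf s$ and with $\mathbf g$ in the places required. Its energy has three parts.

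1. Where $\rho(x)>\rho_1+r$, the term $\Phi_x$ is unchanged.
2. Where $|\rho(x)-\rho_1|\le r$, the spins in $B(x,r)$ change only at sites with $m_y=1$. The total increase is at most $C\sum m_y$, summed over $|\rho(y)-\rho_1|\le2r$.
3. Where $\rho(x)<\rho_1-r$, we use the upper bound in (13). After averaging over $\mathbf a$ and using (26), these terms total at most $C\sum(\Phi_y+w^{-2})$, summed over $\rho_0\le\rho(y)\le\rho_1$.

We now average over the $L/4$ values of $\rho_0$. A site enters the sum in part 2 for at most $4r+1$ values, and the sum in part 3 for at most $2w$ values. All these sites have $0<\rho\le L$, and so lie in $\partial A$. The averaged energy therefore obeys (15), and so does the energy for some choice of $\mathbf a$ and $\rho_0$.

### Further exchange cycles

Share the energy of each added cycle equally among its sites. This gives rotation-invariant polynomials $\Psi_x$ in the spins of $B(x,R)$, for some $R\ge2$.

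By symmetry, $\Psi_x$ has the same value at every site of every u2d2 configuration, and we subtract that value. Its gradient vanishes at any collinear configuration, by invariance under a rotation through $\pi$ about the common axis. If $\eta$ is the largest added frequency, Taylor's theorem gives

$$
|\Psi_x|\le C_R\,\eta\,\min_q\sum_{y\in B(x,R)}|\mathbf n^q_y-\mathbf n^q_x|^2 .
$$

Define $\Phi^R_x$ like $\Phi_x$, with $B(x,R)$ in place of $B(x,2)$. The argument of Section III bounds the minimum above by a constant times $\Phi^R_x$. For small $\eta$, the sum $\Phi^R_x+\Psi_x$ then lies between $\frac12\Phi^R_x$ and $\frac32\Phi^R_x$, and satisfies (13) with $r=R+2$. Sections IV–VII apply to it unchanged. This proves (C).
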